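\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{inttheo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\H{{\rm H}}
\def\hH{\widehat{\rm H}}
\def\s{{\rm s}}
\def\et{{\rm \acute et}}
\def\Hom{{\rm Hom}}
\def\val{{\rm val}}
\def\cd{{\rm cd}}
\def\vcd{{\rm vcd}}
\def\RGamma{{\rm R}\Gamma}

\title{Existence and order of Hochschild--Serre differentials for abelian varieties over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
Petrov and Skorobogatov found an abelian surface over $\Q$ whose Hochschild--Serre spectral sequence with coefficients $\Z/2$ does not degenerate. For every field $k$ and every prime $\ell$ invertible in $k$, we determine which differentials with finite $\ell$-primary coefficients can be non-zero for an abelian variety or a torus over $k$. We show that the mod $\ell$ cohomology complexes of all abelian varieties over $k$ decompose if and only if the virtual $\ell$-cohomological dimension of $k$ is less than $\ell$. We also find the largest possible order of each differential, and prove that the largest order on a given page is attained over every field where that page can have a non-zero differential.
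\end{abstract}

\section*{Introduction}

Let $k$ be a field with separable closure $k_\s$ and absolute Galois group $\Gamma$. Fix a prime $\ell\neq{\rm char}(k)$ and put $R=\Z/\ell^n$. A semiabelian variety $A$ over $k$ has a Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
E_2^{p,q}=\H^p(k,\H^q_\et(A_{k_\s},R))\Rightarrow\H^{p+q}_\et(A,R),
\end{equation}
with differentials $\delta_r^{p,q}\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$ for $p\geq0$, $r\geq2$. They all vanish when $\RGamma_\et(A_{k_\s},R)$ is {\em decomposable}, that is, isomorphic to the sum of its shifted cohomology modules in the derived category of discrete $R$-modules with a continuous action of $\Gamma$.

Petrov and Skorobogatov \cite[Theorem 1]{PS} constructed a principally polarised abelian surface over $\Q$ with $\delta_2^{0,2}\neq0$ for $R=\Z/2$. Their proof uses the Cassels--Tate pairing over a number field, and concerns the prime $2$ and the second page. Our first theorem settles the existence question for every field, every prime and every position. Write $\vcd_\ell(k)=\cd_\ell(k(\sqrt{-1}))$ for the virtual cohomological dimension.

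\begin{inttheo}[Theorem \ref{existence}]\label{A}
There exist an integer $n\geq1$ and an abelian variety over $k$ with $\delta_r^{p,q}\neq0$ if and only if
\begin{equation}\label{range}
q\geq r,\qquad (\ell-1)\mid(r-1),\qquad p+r\leq\vcd_\ell(k).
\end{equation}
In this case one can take $n=(r-1)/(\ell-1)$.
\end{inttheo}

The case $r=\ell$ leads to a description of all fields over which the phenomenon found in \cite{PS} occurs.

\begin{inttheo}[Theorem \ref{decomposition}]\label{B}
The complex $\RGamma_\et(A_{k_\s},\Z/\ell)$ is decomposable for every abelian variety $A$ over $k$ if and only if $\vcd_\ell(k)<\ell$. If $\vcd_\ell(k)\geq\ell$, then some abelian variety over $k$ has $\delta_\ell^{0,\ell}\neq0$ for $R=\Z/\ell$.
\end{inttheo}

For example, $\delta_2^{0,2}$ can be non-zero over every global field and every non-archimedean local field of characteristic not $2$, and over $\mathbb C(x,y)$.

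Next we ask for the {\em order} of a differential, that is, the exponent of its image. Put
$$
\nu=\nu_\ell(r)=\begin{cases}
0&\text{if }(\ell-1)\nmid(r-1),\\
2+\val_2(r-1)&\text{if $\ell=2$ and $r\geq5$ is odd},\\
1+\val_\ell(r-1)&\text{otherwise}.
\end{cases}
$$
For $r=2,3,4,5,6,7$ the product $\prod_\ell\ell^{\nu_\ell(r)}$ equals $2,12,2,240,2,504$.

\begin{inttheo}[Proposition \ref{upper}, Theorems \ref{sharp} and \ref{minimal}]\label{C}
Let $q\geq r$ and $j=\min\{n,\,q-r+1,\,\nu\}$.

{\rm (a)} We have $\ell^j\delta_r^{p,q}=0$ for every semiabelian variety over $k$.

{\rm (b)} If $\vcd_\ell(k)\geq p+2(r+j-1)$, then $\delta_r^{p,q}$ has order exactly $\ell^j$ for some abelian variety over $k$.

{\rm (c)} There are integers $n_0(\ell,r)$ and $q_0(\ell,r,n)$ with the following property. If $\vcd_\ell(k)\geq p+r$, $n\geq n_0$ and $q\geq q_0$, then $\delta_r^{p,q}$ has order exactly $\ell^\nu$ for some abelian variety over $k$.
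\end{inttheo}

Thus the bound in (a) is optimal for all $\ell,n,p,q,r$. By Theorem \ref{A}, the hypothesis on $k$ in (c) cannot be weakened when $\nu>0$. Part (a) is \cite[Lemma 1.2]{PS}, except for $\ell=2$, $r=3$, where we replace the bound $8$ by $4$.

In all three theorems the examples can be taken principally polarised, and the theorems remain true for tori in place of abelian varieties. Our examples have large dimension, so they do not recover the fact that a surface suffices over $\Q$. We also do not know if the hypothesis of (b) can be replaced by $\vcd_\ell(k)\geq p+r$ for all $n$ and $q$.

Here is an outline of the proofs. Poincar\'e duality and the norm residue theorem transfer any example for a lattice with a finite action of $\Z_\ell^m$ to every field with $\vcd_\ell\geq m$. Our lattices are kernels of surjections from free modules over a finite group onto a finite module $F$. Up to error terms killed by products of characters, their spectral sequences are governed by polynomial functions on $F$, filtered by degree. It then remains to find polynomials which are invariant modulo terms of small degree and cannot be corrected further. For Theorem \ref{A} we use the function $\lfloor x/\ell\rfloor$. Parts (b) and (c) of Theorem \ref{C} use a unipotent and a diagonal action, respectively.

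Differentials for split extensions of groups by lattices were studied by Charlap and Vasquez \cite{CV} and by Sah \cite{Sah}. The bound obtained from multiplication by integers is due to Lieberman, see \cite[Theorem 4]{Sah} and \cite{Pe}. For finite groups acting on lattices, Totaro \cite{Tot} found non-zero differentials on page $\ell$ or later, and Langer and L\"uck \cite{LL} found a non-zero second differential for $\Z/4$. Petrov \cite[Corollary 9.5]{P} gave a formula for the first possibly non-zero extension class of an abelian variety at any prime. We borrow three ideas from topology. Polynomial cochains appear, for example, in \cite{Eke}. The computation behind Theorem \ref{A} is the one that gives the $K$-theory of lens spaces. The numbers $\ell^\nu$ are the orders of the groups on the first line of the Adams--Novikov spectral sequence, and the congruences in Lemmas \ref{K1} and \ref{K2} are modelled on the generators of these groups \cite{MRW}.

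\medskip

{\bf Notation.} Throughout, $d=r-1$ and $t=q-r+1$. A {\em lattice} is a free $\Z_\ell$-module of finite rank. Actions and cohomology of profinite groups are continuous. An {\em Artin lattice} for a profinite group $\Delta$ is $L_0\otimes\Z_\ell$, where $L_0$ is a free abelian group of finite rank on which $\Delta$ acts through a finite quotient. The coordinate characters of $\Z_\ell^m$, or of $(\Z/\ell^N)^m$ with $N\geq n$, are viewed as classes $\chi_1,\ldots,\chi_m$ in $\H^1(-,R)$.

For a complex $Y$ of $\Delta$-modules with an increasing filtration $(Y_a)$ we put $Y_{[a,b]}=Y_b/Y_{a-1}$. We write
$$
\partial\colon\H^i(\Delta,Y_{[t+1,q]})\to\H^{i+1}(\Delta,Y_{[t,t]})\to\H^{i+1}(\Delta,Y_{[t,q-1]})
$$
for the connecting map followed by the map induced by inclusion. It is natural in $Y$, and is defined in the same way for Tate cohomology.

\section{Semiabelian varieties and lattices}

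Let $F$ be a finitely generated $\Z_\ell$-module. For $v\in F$ put $(\nabla_vf)(x)=f(x+v)-f(x)$. Let $P_a(F)$ be the module of {\em polynomials of degree at most $a$}, that is, of continuous functions $F\to R$ killed by every product of $a+1$ operators $\nabla_v$. We set $P_a(F)=0$ for $a<0$.

For a lattice $L$, Mahler's theorem says that the products $\prod_i\binom{x_i}{a_i}$ form a basis of the continuous functions $L\to R$. Those with $\sum a_i\leq a$ form a basis of $P_a(L)$. In particular, $P_{[a,a]}(L)=\Hom(S^aL,R)$. If
\begin{equation}\label{level}
\ell^N\geq\ell^nq,
\end{equation}
then $\ell^n$ divides $\binom{\ell^N}{a}$ for $1\leq a\leq q$, so that $P_q(L)=P_q(L/\ell^N)$.

Let $C(L)$ be the complex of normalised continuous inhomogeneous cochains of $L$ with values in $R$. Let $C_a(L)$ be the subcomplex whose term of degree $b$ consists of the cochains lying in $P_a(L^b)$. It is a complex of finite free $R$-modules, concentrated in degrees at most $a$. The quotient $C_{[a,a]}(L)$ is dual to the weight $a$ part of the normalised bar complex of the symmetric algebra of $L$. Hence its only cohomology is $\Hom(\wedge^aL,R)$, in degree $a$. It follows that
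$$C_a(L)\to\tau^{\leq a}C(L)$$
is a quasi-isomorphism.

If a profinite group $\Delta$ acts on $L$, we denote by $E(\Delta,L)$ the hypercohomology spectral sequence of $C(L)$. By the above and the standard description of the spectral sequence of a filtered complex \cite[XV.1]{CE}, we have
\begin{equation}\label{image}
{\rm Im}\,\delta_r^{p,q}\cong\partial\,\H^{p+q}(\Delta,C_{[t+1,q]}(L)).
\end{equation}
The cup product gives an equivariant quasi-isomorphism $C(L)\otimes_RC(L')\to C(L\oplus L')$.

For a semiabelian variety $A$ with Tate module $T_\ell A$, the complexes $\RGamma_\et(A_{k_\s},R)$ and $C(T_\ell A)$ are isomorphic in the derived category of $\Gamma$-modules. This is \cite[Lemma 1.7]{PS}, which is stated for $\ell=2$ but whose proof treats all coefficients prime to ${\rm char}(k)$. Thus (\ref{HS}) is $E(\Gamma,T_\ell A)$.

\begin{prop}\label{upper}
For every semiabelian variety, $\delta_r^{p,q}$ is zero if $q<r$, and is killed by $\ell^{\min\{n,t,\nu\}}$ if $q\geq r$.
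\end{prop}

\begin{proof}
By \cite[Remark 1.1, Lemma 1.2]{PS}, this holds with $\nu_2(3)=2$ replaced by $3$. It remains to show that $12\,\delta_3^{p,q}=0$. The formulae for Stirling numbers give
$$
\frac{x^a}{a!}=\binom xa+\frac{a-1}2\binom x{a-1}+\frac{(a-2)(3a-5)}{24}\binom x{a-2}+\ldots,
$$
where binomial coefficients with negative lower index are zero. Note that $(a-2)(3a-5)$ is even.

Let $f$ be a $\Z_\ell$-valued polynomial of degree at most $q$ on a lattice, and let $f_q$ be its homogeneous component of degree $q$. Multiplying the above expansions, we see that $12f_q$ is $\Z_\ell$-valued modulo polynomials over $\Q_\ell$ of degree at most $q-3$. Reducing $f\mapsto12f_q$ modulo $\ell^n$ gives a map $P_{[q,q]}\to P_{[q-2,q]}$, natural in the lattice, which lifts multiplication by $12$. It induces an equivariant map of complexes $C_{[q,q]}(L)\to C_{[q-2,q]}(L)$ with the same property. Hence for every $x\in E_2^{p,q}$ the class $12x$ lifts to $\H^{p+q}(\Gamma,C_{[q-2,q]}(L))$, and so is killed by $\delta_3$.
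\end{proof}

The next proposition reduces all our existence statements to the groups $\Z_\ell^m$.

\begin{prop}\label{transfer}
Let $L$ be an Artin lattice for $\Delta=\Z_\ell^m$ such that $\ell^{j-1}\delta_r^{0,q_1}\neq0$ in $E(\Delta,L)$, where $j\geq1$ and $q_1\geq r$. Suppose that $q\geq q_1$ and $\vcd_\ell(k)\geq p+m$. For every non-zero semiabelian variety $B$ over $k$ there is a semiabelian variety $A$ over $k$ such that $A_{k_\s}$ is a power of $B_{k_\s}$ and $\ell^{j-1}\delta_r^{p,q}\neq0$ in $(\ref{HS})$.
\end{prop}

\begin{proof}
Replace $L$ by $L\oplus\Z_\ell^{q-q_1}$ and $\Delta$ by $\Delta\times\Z_\ell^p$, all new actions being trivial. By the K\"unneth formula, we may assume that $\ell^{j-1}\delta_r^{p,q}\neq0$ in $E(\Delta,L)$ and that $\vcd_\ell(k)\geq m$.

By (\ref{image}) there is a class $\varphi\in\H^{p+q}(\Delta,C_{[t+1,q]}(L))$ with $\ell^{j-1}\partial\varphi\neq0$. Poincar\'e duality for $\Z_\ell^m$ provides a class $f$ with coefficients in $\Hom_R(C_{[t,q-1]}(L),R)$ such that
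\begin{equation}\label{pairing}
\ell^{j-1}\partial\varphi\cup f=\ell^{n-1}\chi_1\cup\ldots\cup\chi_m.
\end{equation}
For large $N$, the action on $L=L_0\otimes\Z_\ell$, the classes $\varphi$ and $f$, and the identity (\ref{pairing}) all come from $G=\Delta/\ell^N\Delta$. We also require (\ref{level}).

Let $k_1$ be a finite separable extension of $k(\sqrt{-1})$ over which $\mu_{\ell^N}$ and $B[\ell^N]$ are constant. The Galois group of $k(\sqrt{-1})$ is torsion-free, so $\cd_\ell(k_1)\geq m$ by Serre's theorem \cite{Se2}. A Sylow pro-$\ell$ subgroup of the Galois group of $k_1$ thus has non-zero $\H^m(-,\Z/\ell)$, see \cite[I.3.3, I.4.1]{Se1}. Hence $\H^m(k',\Z/\ell)\neq0$ for some finite separable extension $k'/k_1$.

The norm residue theorem \cite{Voe} states that $K^M_i(k')/\ell^a\cong\H^i(k',\mu_{\ell^a}^{\otimes i})$ for all $i$ and $a$. It gives a non-zero symbol $(a_1,\ldots,a_m)\in\H^m(k',\Z/\ell)$. It also shows that $\H^{m-1}(k',R)\to\H^{m-1}(k',\Z/\ell^{n-1})$ is surjective, so that $\H^m(k',\Z/\ell)\to\H^m(k',R)$ is injective. The Kummer characters of the $a_i$ define a homomorphism $\Gamma'={\rm Gal}(k_\s/k')\to G$, and the right-hand side of (\ref{pairing}) has non-zero pullback to $\Gamma'$. Therefore $\ell^{j-1}\delta_r^{p,q}\neq0$ in $E(\Gamma',L)$.

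Let $A'=B_{k'}\otimes L_0$ be the twist of a power of $B_{k'}$ defined by the action of $\Gamma'$ on $L_0$. Its Tate module is $T_\ell B\otimes L$. Since $\Gamma'$ acts trivially on $T_\ell B/\ell^N$, the filtered complex of $\Gamma'$-modules $C_q(T_\ell A')$ is isomorphic to $C_q(L^b)$, where $b\geq1$ is the rank of $T_\ell B$. It has $C_q(L)$ as a direct summand, so $\ell^{j-1}\delta_r^{p,q}\neq0$ for $A'$.

Finally, let $A$ be the Weil restriction of $A'$ to $k$, so that $T_\ell A=\bigoplus_{\gamma\in\Gamma/\Gamma'}\gamma T_\ell A'$. A normalised cochain of positive degree has zero pullback under the zero homomorphism. Hence the projections and inclusions of the summands make ${\rm Ind}_{\Gamma'}^\Gamma C_{[1,q]}(T_\ell A')$ a filtered direct summand of $C_{[1,q]}(T_\ell A)$. As $t\geq1$, we conclude by Shapiro's lemma and (\ref{image}).
\end{proof}

Taking $B$ to be an elliptic curve or $\mathbb G_m$ gives an abelian variety or a torus. In the first case we can replace $A$ by $(A\times A^\vee)^4$, which has $A$ as a direct factor and is principally polarised by Zarhin's trick \cite[Remark 16.12]{Mil}.

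\section{Finite modules}

Let $\Delta$ act on a finitely generated $\Z_\ell$-module $F$. A {\em presentation} of $F$ is an equivariant exact sequence
$$0\to L\to\Pi\to F\to0,$$
where $\Pi$ is a lattice. Let $D(\Pi)$ be the normalised cochain complex of $L$ with values in the continuous functions $\Pi\to R$, on which $L$ acts by translations. We filter it by the subcomplexes $D_a(\Pi)$ of cochains lying in $P_a(\Pi\times L^b)$, $b\geq0$. Then $\H^0(D_a(\Pi))=P_a(F)$, and $C_a(L)$ is the subcomplex of cochains that do not depend on the variable in $\Pi$.

\begin{lem}\label{presentation}
A morphism of presentations which is the identity on $F$ induces quasi-isomorphisms of the complexes $D_a$. If $\Pi\to F$ and $V\to F$ are two presentations, there are equivariant filtered maps
\begin{equation}\label{zigzag}
D(\Pi)\xleftarrow{\ \sim\ }D(\Pi\oplus V)\xrightarrow{\ \sim\ }D(V)\longrightarrow P(V),
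\end{equation}
compatible with the maps from $P(F)$. The first two are quasi-isomorphisms on each step of the filtration.
\end{lem}

\begin{proof}
The complex $D_a(\Pi)$ is obtained by applying $P_a$ to the simplicial lattice $\Pi\times L^\bullet$, which corresponds to $L\to\Pi$ under the Dold--Kan equivalence. If we forget the action, a morphism of presentations is a homotopy equivalence of free resolutions of $F$. It gives a simplicial homotopy equivalence, and every functor preserves these. The first two maps in (\ref{zigzag}) are restrictions to the summands. The third is the projection onto the term of degree $0$.
\end{proof}

Now suppose that $\Pi=\Z_\ell[X]$ for a finite $\Delta$-set $X$, and write $D=D(\Pi)$. Let $\Lambda^i=\wedge^i(R^X)$, where $R^X$ has the basis $(\varepsilon_x)_{x\in X}$.

\begin{lem}\label{koszul}
The operator $\omega\otimes f\mapsto\sum_{x\in X}(\varepsilon_x\wedge\omega)\otimes\nabla_xf$, where $\nabla_x$ acts on the variable in $\Pi$, defines an exact sequence of complexes of $\Delta$-modules
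\begin{equation}\label{resolution}
0\to C_a(L)\to D_a\to\Lambda^1\otimes D_{a-1}\to\ldots\to\Lambda^a\otimes D_0\to0.
\end{equation}
\end{lem}

\begin{proof}
The operator is equivariant. It commutes with the differential of $D$ because translations commute. In one variable, the complex $P(\Z_\ell)\to\varepsilon\otimes P(\Z_\ell)$ sends $\binom xb$ to $\varepsilon\otimes\binom x{b-1}$. Give $\varepsilon$ weight $1$ and $\binom xb$ weight $b$. This complex is then graded, equals $R$ in weight $0$, and is contractible in positive weights. So the same holds for its tensor power indexed by $X$. Tensoring this power with a term of $C(L)$, graded by its Mahler basis, and taking the part of weight at most $a$ proves exactness.
\end{proof}

\begin{lem}\label{lifting}
Let $\Delta=\Z_\ell^m$ and $G=\Delta/\ell^N\Delta$, with $N$ satisfying $(\ref{level})$, and let $X$ be a free $G$-set. Let
$$0\to Y\to Y^0\to Y^1\to\ldots\to Y^q\to0$$
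be a direct summand of the quotient of $(\ref{resolution})$ for $a=q$ by $(\ref{resolution})$ for $a=t$. Let $\mathcal H$ be either $\H^*(\Delta,-)$ or Tate cohomology $\hH^*(G,-)$. Suppose that $\mathcal H(Y^i)\neq0$ for at most $e$ indices $i\geq1$. If $\tau$ is a product of $e$ coordinate characters, then $\varphi\cup\tau$ lifts to $\mathcal H(Y)$ for every $\varphi\in\mathcal H(Y^0)$.
\end{lem}

\begin{proof}
Let $1\leq i\leq q$. The module $\Lambda^i$ is a sum of modules induced from stabilisers of $i$-element subsets of $X$. The order of such a stabiliser divides $i$, so by (\ref{level}) it is contained in $\ell^nG$. All coordinate characters vanish on it. By Shapiro's lemma they act as zero on $\mathcal H(\Lambda^i\otimes D_{[t+1-i,q-i]})$, hence on $\mathcal H(Y^i)$. The long exact sequences now show that $\tau$ kills $\mathcal H(Y^0/Y)$, which proves the lemma.
\end{proof}

\begin{prop}\label{realise}
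Let $\Delta_0=\Z_\ell^m$, $m\geq0$, act on a finite abelian $\ell$-group $F$, and let $q\geq r$. Suppose that for some presentation $\Pi\to F$ there is a class $\varphi\in\H^0(\Delta_0,D_{[t+1,q]}(\Pi))$ with $\ell^{j-1}\partial\varphi\neq0$. Then $\ell^{j-1}\delta_r^{0,q}\neq0$ for some Artin lattice for $\Z_\ell^{m+q}$.
\end{prop}

\begin{proof}
Let $\Delta=\Delta_0\times\Z_\ell^q$ act on $F$ and $\Pi$ through $\Delta_0$. Let $\tau$ be the product of the last $q$ coordinate characters. By the K\"unneth formula, $\ell^{j-1}\partial(\varphi\cup\tau)\neq0$.

Choose $N$ satisfying (\ref{level}) such that the action on $F$ factors through $G=\Delta/\ell^N\Delta$. Choose an equivariant surjection $\Z[X]\to F$, with $X$ a finite free $G$-set. By Lemma \ref{presentation} we may replace $\Pi$ by $\Z_\ell[X]$; the kernel $L$ is then an Artin lattice. Lemma \ref{lifting} with $e=q$ lifts $\varphi\cup\tau$ to $\H^q(\Delta,C_{[t+1,q]}(L))$. The result follows from (\ref{image}) and the naturality of $\partial$.
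\end{proof}

\section{Fields with non-zero differentials}

We use the following known fact.

\medskip

$(*)$ {\em If $M$ is a finite $\ell$-primary $\Gamma$-module and $i>\vcd_\ell(k)$, then a class in $\H^i(k,M)$ which vanishes over every real closure of $k$ is zero.}

\medskip

\noindent If $\ell$ is odd or $k$ has no ordering, then $\cd_\ell(k)=\vcd_\ell(k)$ by \cite{Se2}, so the group itself is zero. The remaining case is due to Scheiderer \cite[\S\S 7, 9]{Sch}.

\begin{lem}\label{real}
If $k$ is real closed, then $C(L)$ is decomposable for every lattice $L$ with an action of $\Gamma$.
\end{lem}

\begin{proof}
This is clear for odd $\ell$. For $\ell=2$, the lattice is a sum of lattices of rank one and copies of $\Z_2[\Gamma]$. By the K\"unneth formula we can treat these separately. The term $C_0(L)=R$ always splits off, which settles the case of rank one. For $\Z_2[\Gamma]$, restriction to the two coordinate axes splits off $\H^1[-1]$, and the remaining summand has cohomology only in degree $2$.
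\end{proof}

\begin{theo}\label{existence}
If $\delta_r^{p,q}\neq0$ for some semiabelian variety over $k$ and some $n$, then $(\ref{range})$ holds. Conversely, if $(\ref{range})$ holds and $n=(r-1)/(\ell-1)$, then $\delta_r^{p,q}\neq0$ for a principally polarised abelian variety over $k$, and for a torus over $k$.
\end{theo}

\begin{proof}
The first two conditions are necessary by Proposition \ref{upper}. A class in $E_2^{p+r,t}$ which becomes a boundary on some page vanishes over every real closure, by Lemma \ref{real}. If $p+r>\vcd_\ell(k)$, it is zero by $(*)$. So the third condition is necessary too.

For the converse, by Proposition \ref{transfer} it suffices to find an Artin lattice for $\Z_\ell^r$ with $\delta_r^{0,r}\neq0$. We apply Proposition \ref{realise} with $m=0$, $q=r$ and $t=j=1$ to the presentation
$$0\to\ell\Z_\ell\to\Z_\ell\to\Z/\ell\to0.$$

Let $\sigma$ generate $\Z/\ell$. The augmentation ideal of $\Z_\ell[\Z/\ell]$ is a direct summand as a $\Z_\ell$-module, and is free over $\Z_\ell[\zeta_\ell]$ with generator $\sigma-1$. Since $(\zeta_\ell-1)^{\ell-1}$ is $\ell$ times a unit, $(\sigma-1)^a$ vanishes in $R[\Z/\ell]$ exactly when $a\geq n(\ell-1)+1=r$. Thus every $\ell$-periodic function $\Z_\ell\to R$ has degree at most $r-1$. The characteristic function of a residue class generates the regular representation, so it has degree exactly $r-1$.

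Let $\varphi\colon\Z_\ell\to R$ be the continuous extension of $x\mapsto\lfloor x/\ell\rfloor$. As $\nabla_1\varphi$ is the characteristic function of $-1+\ell\Z_\ell$, the degree of $\varphi$ is exactly $r$. Its coboundary in $D(\Z_\ell)$ is $(x,v)\mapsto v/\ell$, which has degree $1$ on $\Z_\ell\times\ell\Z_\ell$. Hence $\varphi$ defines a class in $\H^0(D_{[2,r]})$.

If $\partial\varphi=0$ in $\H^1(D_{[1,r-1]})$, then $\varphi$ has the same coboundary as some $\eta\in P_{r-1}(\Z_\ell)$, because $D_0$ is concentrated in degree $0$. Then $\varphi-\eta$ is $\ell$-periodic of degree $r$, a contradiction.
\end{proof}

\begin{theo}\label{decomposition}
If $\vcd_\ell(k)<\ell$, then $\RGamma_\et(A_{k_\s},\Z/\ell^n)$ is decomposable for all $n$ and all semiabelian varieties $A$ over $k$. Otherwise $\delta_\ell^{0,\ell}\neq0$, with coefficients $\Z/\ell$, for a principally polarised abelian variety over $k$ and for a torus over $k$.
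\end{theo}

\begin{proof}
The second statement is a case of Theorem \ref{existence}. For the first, decompose $C(T_\ell A)$ into eigenspaces for the group $\mu_{\ell-1}\subset\Z_\ell^\times$ of scalars. Each eigenspace $Y$ has $R$-free cohomology, in degrees congruent modulo $\ell-1$. Suppose that $\tau^{<a}Y$ is decomposable. The obstruction to splitting it off $\tau^{\leq a}Y$ lies in
$$\bigoplus_{b<a}\H^{a-b+1}\bigl(k,\Hom_R(\H^a(Y),\H^b(Y))\bigr).$$
Only terms with $a-b+1\geq\ell$ occur. The obstruction vanishes over real closures by Lemma \ref{real}, so it is zero by $(*)$. We conclude by induction on $a$.
\end{proof}

\section{Differentials of maximal order}

From now on we assume that $\nu\geq1$ and write $d=(\ell-1)h$.

Call $f\in\Q[x_1,\ldots,x_s]$ {\em admissible} if $x_1\cdots x_sf$ takes values in $\Z_\ell$ on $\Z_\ell^s$. Admissibility is preserved when we add variables or multiply by a polynomial with integer coefficients. A product of admissible polynomials in disjoint lists of variables is admissible. For polynomials, we write $f\equiv f'\bmod\ell^a$ if $(f-f')/\ell^a$ is admissible. For example, $x^{\ell-1}\equiv1\bmod\ell$. We shall often use the inequality
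\begin{equation}\label{binom}
\val_\ell\binom ba\geq\val_\ell(b)-\val_\ell(a),\qquad1\leq a\leq b.
\end{equation}

\begin{lem}\label{K1}
For $1\leq j\leq\nu$ there is a polynomial $K\in\Z[x_1,\ldots,x_j]$ of degree at most $d$ such that $K(x,\ldots,x)=x^d$ and $K\equiv1\bmod\ell^j$.
\end{lem}

\begin{proof}
Put $z_i=x_i^{\ell-1}-1$ for $i\leq j$, and $z_i=z_j$ for $i>j$. Then $z_1\cdots z_a\equiv0\bmod\ell^{\min\{a,j\}}$. If $j\leq1+\val_\ell(h)$, take
$$K=1+\sum_{a=1}^h\binom haz_1\cdots z_a.$$
The congruence follows from (\ref{binom}) and $a-\val_\ell(a)\geq1$.

In the remaining case $\ell=2$, the integer $d\geq4$ is even, and $j=2+\val_2(d)\geq3$. The terms with $a\geq3$ still vanish modulo $2^j$, because $a-\val_2(a)\geq2$. Replace the sum of the terms with $a=1,2$ by
$$\frac d2\bigl(z_1(z_1-1)(z_1-2)-z_1z_2z_3+(d+2)z_1z_2\bigr).$$
When all $z_i$ equal $z$, this is $dz+\binom d2z^2$, as required. Each of the three summands in brackets is $\equiv0\bmod8$, and $\val_2(d/2)+3=j$.
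\end{proof}

\begin{theo}\label{sharp}
Let $j=\min\{n,q-r+1,\nu\}\geq1$, and suppose that $\vcd_\ell(k)\geq p+2(r+j-1)$. Then $\delta_r^{p,q}$ has order $\ell^j$ for a principally polarised abelian variety over $k$, and for a torus over $k$.
\end{theo}

\begin{proof}
By Propositions \ref{upper}, \ref{transfer} and \ref{realise}, we may assume that $t=j$, so that $q=j+d$, and it suffices to verify the hypothesis of Proposition \ref{realise} for $\Delta_0=\Z_\ell^q$.

{\em Step 1: the action.} Let $U$ be the lattice with coordinates $x_1,\ldots,x_t,y_1,\ldots,y_q$. Let $W$ be the lattice of formal polynomials of degree at most $q-1$ in these variables, with coefficients in $\Z_\ell$. With $K=K(x_1,\ldots,x_t)$ as in Lemma \ref{K1}, define $\lambda_i\in W$ by
$$
\lambda_i=y_1\cdots y_{i-1}x_{i+1}\cdots x_tK\quad(1\leq i\leq t),\qquad
\lambda_i=y_1\cdots y_q/y_i\quad(t<i\leq q).
$$
The polynomial $K-y_{t+1}\cdots y_q$ vanishes when all its variables are equal. Hence it can be written as $\sum_z(z-y_q)\kappa_z$, where $z$ runs through $x_1,\ldots,x_t,y_{t+1},\ldots,y_q$ and the $\kappa_z$ have integer coefficients and degree at most $d-1$.

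Define linear maps $a_i,b_i\colon U\to W$ for $1\leq i\leq q$ by $b_i(u)=y_i(u)\lambda_i$ and
$$
a_i(u)=\begin{cases}
x_i(u)\lambda_i&\text{if }i\leq t,\\
b_i(u)+\sum_z\bigl(z(u)-y_q(u)\bigr)\,y_1\cdots y_t\kappa_z&\text{if }i=t+1,\\
b_i(u)&\text{if }i>t+1.
\end{cases}
$$
Put $b_0=0$. We let the $i$-th generator of $\Delta_0$ act on $V=U\oplus W$ by
$$g_i(u,w)=(u,\,w+a_i(u)-b_{i-1}(u)).$$
These automorphisms commute. Put $F=V/\ell^j$.

The function ${\rm ev}(u,w)=w(u)$ is a polynomial of degree at most $q$ on $V$ with integer coefficients. By construction,
$${\rm ev}\circ g_1-{\rm ev}=x_1\cdots x_tK,\qquad{\rm ev}\circ g_i-{\rm ev}=0\quad(i\geq2).$$
Let $\varphi=\ell^{n-j}{\rm ev}\in P_q(F)$. By Lemma \ref{K1}, the function $\varphi\circ g_1-\varphi$ equals $\ell^{n-j}x_1\cdots x_t$. So $\varphi$ is invariant modulo $P_t(F)$, and defines a class in $\H^0(\Delta_0,D_{[t+1,q]}(V))$.

{\em Step 2: non-vanishing.} Suppose that $\ell^{j-1}\partial\varphi=0$. Applying the map $D(V)\to P(V)$, we find $\eta\in P_{q-1}(V)$ such that $\psi=\ell^{n-1}{\rm ev}-\eta$ is invariant modulo $P_{t-1}(V)$. For a linear map $c\colon U\to W$ put
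$$\psi_c(u)=\psi(u,c(u))-\psi(u,0).$$
For a set $S$ of coordinates on $U$ and a function $f$ on $U$ put
$$\mu_S(f)=\sum_{S'\subset S}(-1)^{|S'|}f(u_{S'}),$$
where $u_{S'}$ has the coordinates in $S'$ equal to $0$ and all the others equal to $1$. The functional $\mu_S$ kills polynomials of degree less than $|S|$. If $f$ vanishes on a coordinate hyperplane $z=0$, then $\mu_{S\cup\{z\}}(f)=\mu_S(f)$.

Let $S_i=\{y_1,\ldots,y_i\}\cup\{x_a: i<a\leq t\}$ for $0\leq i\leq q$. We claim that
\begin{equation}\label{chain}
\mu_{S_{i-1}}(\psi_{b_{i-1}})=\mu_{S_{i-1}}(\psi_{a_i})=\mu_{S_i}(\psi_{b_i}),\qquad1\leq i\leq q.
\end{equation}
Indeed, $(\psi_{a_i}-\psi_{b_{i-1}})(u)=(\psi\circ g_i-\psi)(u,b_{i-1}(u))$ has degree less than $t\leq|S_{i-1}|$. This gives the first equality.

For the second, put $S=S_{i-1}\cap S_i$. The maps $a_i$ and $b_i$ agree at every point whose coordinates outside $S$ equal $1$, so $\mu_S(\psi_{a_i})=\mu_S(\psi_{b_i})$. Since $S_i=S\cup\{y_i\}$ and $\psi_{b_i}$ vanishes on $y_i=0$, the right-hand side equals $\mu_{S_i}(\psi_{b_i})$. If $i>t$, then $S_{i-1}=S$. If $i\leq t$, then $S_{i-1}=S\cup\{x_i\}$ and $\psi_{a_i}$ vanishes on $x_i=0$. In both cases the left-hand side equals $\mu_{S_{i-1}}(\psi_{a_i})$. This proves (\ref{chain}).

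As $\psi_{b_0}=0$, we get $\mu_{S_q}(\psi_{b_q})=0$. But $\psi_{b_q}$ equals $\ell^{n-1}y_1\cdots y_q$ modulo $P_{q-1}(U)$, so $\mu_{S_q}(\psi_{b_q})=\ell^{n-1}\neq0$. This contradiction finishes the proof.
\end{proof}

\section{Fields of minimal cohomological dimension}

To prove Theorem \ref{C} (c) we need a lattice for a group with only $r$ generators. One generator will act diagonally. The remaining $d$ will supply the characters in Lemma \ref{lifting}, which we now apply in Tate cohomology. This requires a homogeneous version of Lemma \ref{K1}.

\begin{lem}\label{K2}
For some $s$ there is a homogeneous polynomial $K\in\Q[x_1,\ldots,x_s]$ of degree $d$ such that $K\equiv1\bmod\ell^\nu$.
\end{lem}

\begin{proof}
Write $e_i$ for the elementary symmetric polynomials. Suppose that $H=1+\ell^az$ is homogeneous of degree $d/c$, with $z$ admissible. Take copies $H_i=1+\ell^az_i$, $1\leq i\leq b$, in disjoint lists of variables. Here $b\geq c$ is so close to $-1$ in $\Z_\ell$ that $\binom{b-i}{c-i}$ is congruent modulo $\ell^\nu$ to $\binom{-1-i}{c-i}=(-1)^{c-i}\binom ci$ for $0\leq i\leq c$. Then $K_0=(-1)^ce_c(H_1,\ldots,H_b)$ is homogeneous of degree $d$, and
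\begin{equation}\label{K0}
K_0\equiv\sum_{i=0}^c(-1)^i\binom ci\ell^{ai}e_i(z_1,\ldots,z_b)\bmod\ell^\nu.
\end{equation}
If $\nu=1+\val_\ell(h)$, take $H=x^{\ell-1}$, $a=1$ and $c=h$. By (\ref{binom}), $K=K_0$ works.

It remains to treat $\ell=2$, $d=2c\geq4$, where $\nu=3+\val_2(c)$. In three variables put $v_i=(x_i-1)/2$ and
$$
\alpha=\frac{e_2(x)-3}4,\qquad\beta=\frac{\sum x_i^2-e_2(x)}2,\qquad\gamma=\frac{\sum x_i^3-3x_1x_2x_3}4.
$$
Direct expansion gives $\alpha=e_1(v)+e_2(v)$, $\beta=\sum v_i(x_i+1)-2\alpha$, and
$$
\gamma=2\sum_i\frac{(x_i-1)(x_i-2)(x_i-3)}8-6v_1v_2v_3+3\alpha+3\beta+6-2e_1(x).
$$
Hence $\alpha,\beta,\gamma$ are admissible and $\alpha\equiv\beta+\gamma\bmod2$. Add a fourth variable. Then $z'=\beta x_4^{d-2}+\gamma x_4^{d-3}$ is homogeneous of degree $d$, and $z'\equiv\alpha/3\bmod2$.

Now take $H=e_2(x_1,x_2,x_3)/3$, so that $a=2$ and $z=\alpha/3$. The terms with $i\geq2$ in (\ref{K0}) vanish modulo $2^\nu$, as $2i-\val_2(i)\geq3$. Thus $K_0\equiv1-4c\sum z_i\bmod2^\nu$. We take $K=K_0+4c\sum z'_i$, where the $z'_i$ are the corresponding copies of $z'$.
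\end{proof}

The next lemma allows us to shift degrees while keeping constant coefficients.

\begin{lem}\label{shift}
Let $G$ be a finite non-cyclic $\ell$-group, let $I\subset\Z_\ell[G]$ be the augmentation ideal, and put $J=I/\ell^n$. Then $J[2-|G|]$ is a direct summand of $C(I)$ in the derived category of $R[G]$-modules.
\end{lem}

\begin{proof}
Consider the presentation $0\to I\to\Z_\ell[G]\to\Z_\ell\to0$. By Lemma \ref{presentation}, the map $P_a(\Z_\ell)\to D_a(\Z_\ell[G])$ is a quasi-isomorphism. So by Lemma \ref{koszul}, $C_a(I)$ is quasi-isomorphic, compatibly in $a$, to $\bigoplus_{i+b\leq a}\Lambda^i\otimes\binom xb$ with the differential
$$\omega\otimes\binom xb\mapsto\Bigl(\sum_{g\in G}\varepsilon_g\Bigr)\wedge\omega\otimes\binom x{b-1}.$$
This differential preserves $i+b$. The filtration therefore splits, and $C(I)$ is decomposable.

As $G$ is a non-cyclic $\ell$-group, it acts on itself by even permutations. Hence $\wedge^{|G|-1}J$ is the trivial module $R$, and $\H^{|G|-2}(C(I))=\Hom(\wedge^{|G|-2}J,R)\cong J$.
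\end{proof}

\begin{theo}\label{minimal}
For $n\geq n_0(\ell,r)$ there are an integer $q_0=q_0(\ell,r,n)\geq r$ and an Artin lattice for $\Z_\ell^r$ with $\ell^{\nu-1}\delta_r^{0,q_0}\neq0$. Consequently, if $q\geq q_0$ and $\vcd_\ell(k)\geq p+r$, then $\delta_r^{p,q}$ has order $\ell^\nu$ for a principally polarised abelian variety over $k$, and for a torus over $k$.
\end{theo}

\begin{proof}
The second statement follows from the first by Propositions \ref{upper} and \ref{transfer}. To prove the first, take $K$ and $s$ from Lemma \ref{K2}. For the rest of the proof put $t=s+1$ and $q=t+d$.

{\em Step 1: the action.} Let a generator $g$ of $\Z_\ell$ act on $V=\Z_\ell^t$ by multiplying the first $s$ coordinates by $1+\ell$ and the last by $(1+\ell)^{1-q}$. The polynomial $x_1\cdots x_tK$ is invariant, and every invariant monomial has degree divisible by $q$. The polynomial
$$\varphi=x_1\cdots x_t(K-1)/\ell^\nu$$
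is $\Z_\ell$-valued of degree $q$, and $(g-1)\varphi=-(g-1)(x_1\cdots x_t/\ell^\nu)$ has degree $t$.

Let $P'$ be the lattice of $\Z_\ell$-valued polynomials on $V$ of degree less than $q$, modulo those of degree less than $t$. The operator $g-1$ is bijective on $P'\otimes\Q$, and $x_1\cdots x_t$ belongs to the Mahler basis of $P'$. So the class of $(g-1)\varphi$ in the finite group $P'/(g-1)P'$ has order $\ell^\nu$. Choose $n_0$ such that $\ell^{n_0}$ kills this group. For $n\geq n_0$ the group is $\H^1(\Z_\ell,P_{[t,q-1]}(V))$, and the class is $\partial\varphi$.

Let $\Delta=\Z_\ell\times\Z_\ell^d$ act on $V$ through the first factor. Let $\tau$ be the product of the last $d$ coordinate characters. By the K\"unneth formula,
\begin{equation}\label{order}
\partial\varphi\cup\tau\in\H^r(\Delta,P_{[t,q-1]}(V))\ \text{ has order }\ell^\nu.
\end{equation}

{\em Step 2: lifting in Tate cohomology.} Choose $N$ satisfying (\ref{level}). Put $F=V/\ell^N$ and $G=\Delta/\ell^{2N}\Delta$. The $G$-module $F$ is the sum of $t$ cyclic groups. Presenting each as a quotient of $\Z_\ell[G]$ gives a presentation
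$$0\to L\to\Pi=\Z_\ell[G]^t\to F\to0,$$
in which $L$ is an Artin lattice. As $P_q(F)=P_q(V)$, the function $\varphi$ defines a class in $\hH^0(G,D_{[t+1,q]}(\Pi))$.

Let $\pi_a$ be the projector of this presentation that kills the $a$-th summand and fixes the others. The $\pi_a$ act on (\ref{resolution}) by pullback. We apply Lemma \ref{lifting} to the image of the idempotent $\prod_a(1-\pi_a^*)$. This image contains $\varphi$, which vanishes on all coordinate hyperplanes. Its term $Y^i$ is a sum of complexes
$$\wedge^{i_1}(R^G)\otimes\ldots\otimes\wedge^{i_t}(R^G)\otimes D',\qquad i_1+\ldots+i_t=i,$$
where $D'\subset D_{[t+1-i,q-i]}(\Pi)$ is the common kernel of the $\pi_a^*$ with $i_a=0$.

Suppose that such a complex has non-zero Tate cohomology. Then all $i_a$ are divisible by $\ell$, since $\wedge^b(R^G)$ is free over $R[G]$ for $\ell\nmid b$. So at least $t-i/\ell$ of them are zero. A Mahler basis element in $D'$ involves each summand with $i_a=0$, hence $t-i/\ell\leq q-i$. This gives $i/\ell\leq d/(\ell-1)\leq d$. Thus at most $d$ indices $i\geq1$ contribute, and $\varphi\cup\tau$ lifts to a class
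$$\widetilde\varphi\in\hH^d(G,C_{[t+1,q]}(L)).$$

{\em Step 3: return to ordinary cohomology.} The kernel $L'$ of $\Pi\oplus V\to F$ contains $\ell^N(\Pi\oplus V)$. Hence $\ell^{2N}\Delta$ acts trivially modulo $\ell^N$ on both $\Pi\oplus V$ and $L'$, and so acts trivially on $D_q(\Pi\oplus V)$. Therefore $C(L)\to D(\Pi)$ and (\ref{zigzag}) define a morphism
$$\rho\colon C_{[t,q-1]}(L)\to P_{[t,q-1]}(V)$$
in the derived category of $R[G]$-modules, and $\rho_*\partial\widetilde\varphi=\pm\partial\varphi\cup\tau$.

Let $J$ be as in Lemma \ref{shift}. Splicing the sequences $0\to J^{\otimes(a+1)}\to R[G]\otimes J^{\otimes a}\to J^{\otimes a}\to0$ for $0\leq a<t$ gives a distinguished triangle
$$Z\to R\xrightarrow{\ u\ }J^{\otimes t}[t],$$
where $Z$ is a complex of free $R[G]$-modules in degrees $[1-t,0]$. The complex $C_{[t,q-1]}(L)$ has $R$-free cohomology, in degrees at least $t$. So $C_{[t,q-1]}(L)\otimes Z$ is an iterated extension of free $R[G]$-modules placed in positive degrees. It has no non-zero morphism to a module placed in degree $0$. Hence $\rho=\theta\circ(1\otimes u)$ for some morphism
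$$\theta\colon C_{[t,q-1]}(L)\otimes J^{\otimes t}[t]\to P_{[t,q-1]}(V).$$

For a bounded complex concentrated in degrees at most $q$, the map $\H^q\to\hH^q$ is surjective. Since $d+t=q$, we can lift $(1\otimes u)_*\widetilde\varphi$ to
$$\varphi'\in\H^q(G,C_{[t+1,q]}(L)\otimes J^{\otimes t}).$$
Then $\theta_*\partial\varphi'=\pm\partial\varphi\cup\tau$ in $\H^r(G,P_{[t,q-1]}(V))=\hH^r(G,P_{[t,q-1]}(V))$. By (\ref{order}), the inflation of $\ell^{\nu-1}\partial\varphi'$ to $\Delta$ is non-zero. As in (\ref{image}), this means that $\ell^{\nu-1}\delta_r^{0,q}\neq0$ in the hypercohomology spectral sequence of the complex of $\Delta$-modules $C(L)\otimes J^{\otimes t}$.

By Lemma \ref{shift} and the K\"unneth formula, the shift of this complex by $[t(2-|G|)]$ is a direct summand of $C(L\oplus I^{\oplus t})$. So the Artin lattice $L\oplus I^{\oplus t}$ has the required property, with $q_0=q+t(|G|-2)$.
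\end{proof}

\begin{thebibliography}{MRW}

\bibitem[CE]{CE} H.~Cartan and S.~Eilenberg. {\em Homological algebra.} Princeton University Press, 1956.

\bibitem[CV]{CV} L.S.~Charlap and A.T.~Vasquez. Characteristic classes for modules over groups I. {\em Trans. Amer. Math. Soc.} {\bf 137} (1969) 533--549.

\bibitem[Eke]{Eke} T.~Ekedahl. On minimal models in integral homotopy theory. {\em Homology Homotopy Appl.} {\bf 4} (2002) 191--218.

\bibitem[LL]{LL} M.~Langer and W.~L\"uck. On the group cohomology of the semi-direct product $\Z^n\rtimes_\rho\Z/m$ and a conjecture of Adem--Ge--Pan--Petrosyan. arXiv:1105.4772.

\bibitem[MRW]{MRW} H.R.~Miller, D.C.~Ravenel and W.S.~Wilson. Periodic phenomena in the Adams--Novikov spectral sequence. {\em Ann. of Math.} {\bf 106} (1977) 469--516.

\bibitem[Mil]{Mil} J.S.~Milne. Abelian varieties. In: {\em Arithmetic geometry}, Springer, 1986, 103--150.

\bibitem[Pe]{Pe} N.~Petrosyan. Cohomology of split group extensions and characteristic classes. {\em J. Algebra} {\bf 321} (2009) 2916--2925.

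\bibitem[P]{P} A.~Petrov. Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator. arXiv:2302.11389.

\bibitem[PS]{PS} A.~Petrov and A.~Skorobogatov. On spectral sequences for semiabelian varieties over non-closed fields. arXiv:2411.15353.

\bibitem[Sah]{Sah} C.-H.~Sah. Cohomology of split group extensions. {\em J. Algebra} {\bf 29} (1974) 255--302.

\bibitem[Sch]{Sch} C.~Scheiderer. {\em Real and \'etale cohomology.} Lecture Notes in Math. {\bf 1588}, Springer, 1994.

\bibitem[Se1]{Se1} J.-P.~Serre. {\em Galois cohomology.} Springer, 1997.

\bibitem[Se2]{Se2} J.-P.~Serre. Sur la dimension cohomologique des groupes profinis. {\em Topology} {\bf 3} (1965) 413--420.

\bibitem[Tot]{Tot} B.~Totaro. Cohomology of semidirect product groups. {\em J. Algebra} {\bf 182} (1996) 469--475.

\bibitem[Voe]{Voe} V.~Voevodsky. On motivic cohomology with $\Z/l$-coefficients. {\em Ann. of Math.} {\bf 174} (2011) 401--438.

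\end{thebibliography}
\end{document}
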